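\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Irat}{\operatorname{I.rat}}
\newcommand{\vrat}{\operatorname{v.rat}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[One level set and the maximal integral ratio]{One level set and the
maximal integral ratio of a log-concave function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alonso-Guti\'errez, Gonz\'alez Merino, Jim\'enez and Villa determined the
log-concave functions of largest integral ratio. We give a short proof of their
theorem, with all its equality cases, in which the volume ratio inequality for
convex bodies is applied to a single level set. This level set is chosen without
reference to ellipsoids, and no theory of John's position for functions is
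needed. We also give brief proofs of the existence and uniqueness of their
ellipsoid and of their reverse affine Sobolev inequality.
\end{abstract}
\maketitle

\section{Introduction and notation}

Many inequalities for convex bodies have counterparts for log-concave functions.
A common way of obtaining them is to apply the geometric inequality to every
level set and integrate. When the inequality involves a position of the body,
this requires some control of how the position changes with the level. The
purpose of this note is to show that for the volume ratio one level set is
enough, both for the sharp constant and for the extremal functions.

By a theorem of John \cite{J}, a convex body $K\subseteq\R^n$ contains exactly
one ellipsoid $\E(K)$ of largest volume. Writing $|\cdot|$ for volume, the
volume ratio of $K$ is $\vrat(K)=(|K|/|\E(K)|)^{1/n}$. Ball \cite{B1,B2} showed
that it is largest for the simplex and, among symmetric bodies, for the cube.
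The equality cases were settled by Barthe \cite{Ba}.

In \cite{AGJV}, Alonso-Guti\'errez, Gonz\'alez Merino, Jim\'enez and Villa
carried these results over to log-concave functions, that is, to functions
$f=e^{-v}$ with $v:\R^n\to(-\infty,+\infty]$ convex. Let $\mathcal F_n$ be the
class of upper semicontinuous log-concave functions with $0<\int f<\infty$. An
\emph{ellipsoid under $f$} is a function $a\chi_\E\le f$, where $a>0$ and $\E$
is an ellipsoid. Their starting point, which we prove in
Section~\ref{SecEllipsoid}, is the following.

\begin{thm}[{\cite[Theorem 1.1]{AGJV}}]\label{Existence}
Among the ellipsoids under a function $f\in\mathcal F_n$ there is exactly one of
largest integral. It is denoted by $\E(f)$.
\end{thm}

\begin{df}
The integral ratio of $f\in\mathcal F_n$ is
$$
\Irat(f)=\left(\frac{\int f}{J(f)}\right)^{1/n},\qquad\text{where}\quad
J(f)=\sup\{a|\E|\,:\,a\chi_\E\le f\}=\int\E(f).
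$$
\end{df}

Let $\Delta_n$ be a regular simplex centered at the origin and let
$B_\infty^n=[-1,1]^n$. For a convex body $K$ containing the origin, possibly on
its boundary, put $\|x\|_K=\inf\{s>0:x\in sK\}$, with $\inf\emptyset=+\infty$.
Our main subject is the next theorem, proved in Section~\ref{SecMain}.

\begin{thm}[{\cite[Theorem 1.2]{AGJV}}]\label{Main}
Let $g_c(x)=e^{-\|x\|_{\Delta_n-c}}$ for $c\in\Delta_n$, and let
$g(x)=e^{-\|x\|_{B_\infty^n}}$. For every $f\in\mathcal F_n$ and every
$c\in\Delta_n$,
$$
\Irat(f)\le\Irat(g_c).
$$
Equality holds if and only if $f/\|f\|_\infty=g_{c'}\circ T$ for some
$c'\in\Delta_n$ and some invertible affine map $T$. For every even
$f\in\mathcal F_n$,
$$
\Irat(f)\le\Irat(g),
$$
and equality holds if and only if $f/\|f\|_\infty=g\circ T$ for some
$T\in GL(n)$.
\end{thm}

\begin{rmk}
Semicontinuity and positivity of the integral are implicit in \cite{AGJV}, where
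the level sets are treated as convex bodies. Semicontinuity is no restriction.
A log-concave function differs from its upper semicontinuous hull only on the
boundary of its support. The two have the same integral and, as one sees by
shrinking ellipsoids slightly, the same supremum $J$. So without this convention
Theorem~\ref{Main} holds with the equality conditions read almost everywhere.
\end{rmk}

The proof in \cite{AGJV} starts from $\E(f)$ and characterizes it by contact
points, using normal cones in a space of matrices. This yields a bound for the
John ellipsoid of every level set in terms of the height of $\E(f)$. Ball's
theorem is then applied at every level, and the result is optimized over that
height. In the equality case one obtains a simplex at each level, and it remains
to show that these simplices are homothetic and to locate their centers. (We
describe the arXiv version and have not compared it with the journal text. The
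contact points can be bypassed by using the concavity established in the proof
of \cite[Lemma 2.1]{AGJV}, but this leaves the other steps in place.) Further
treatments of $\E(f)$ and its variants can be found in \cite{LSW} and \cite{IN}.

We choose instead the level $t$ that maximizes $t\,|\{f\ge t\}|$. If $L$ is the
corresponding level set, then by the definitions alone
$$
\Irat(f)^n\le\frac{\int f}{t|L|}\cdot\vrat(L)^n .
$$
The first factor involves no ellipsoid, and the second concerns one convex body.
The first factor is at most $n!\,e^n/n^n$. This bound is due to Kolesnikov and
Milman \cite[Proposition 4.1 and Lemma 4.2]{KM}, who derived it from the
Brunn--Minkowski inequality, as we shall, in their work on the KLS conjecture.
What we add is that it reduces Theorem~\ref{Main} to a single body with no loss,
and that the extremal functions can be read off from the fact that nested convex
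bodies of equal volume coincide. The argument does not use
Theorem~\ref{Existence}, nor the equality conditions in the Brunn--Minkowski or
Minkowski determinant inequalities. The theorem of Ball and Barthe, on which
\cite{AGJV} also relies, is reproved in Section~\ref{SecBall}.

The third main result of \cite{AGJV} is a reverse form of Zhang's affine Sobolev
inequality \cite{Z}. For a nonzero $f\in W^{1,1}(\R^n)$, let $\Pi^*(f)$ be the
unit ball of the norm $\theta\mapsto\int|\langle\nabla f,\theta\rangle|$. In
Section~\ref{SecSobolev} we prove it with one integration by parts in place of
the differentiation of Asplund products.

\begin{thm}[{\cite[Theorem 1.3]{AGJV}}]\label{Sobolev}
If $f\in\mathcal F_n\cap W^{1,1}(\R^n)$, then
$$
\frac{2|B_2^{n-1}|}{|B_2^n|}\,|\Pi^*(f)|^{\frac1n}\,
\|f\|_1^{\frac{n-1}n}\,\Irat(f)\ge
\exp\left(-\frac{\int f\log f}{n\int f}\right).
$$
\end{thm}

\begin{rmk}
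The statement in \cite{AGJV} also contains $\|f\|_\infty$ and
$\|f\|_{n/(n-1)}$. Both cancel, leaving the inequality above.
\end{rmk}

We end with some notation. The Euclidean unit ball is $B_2^n$. It is elementary
that every $f\in\mathcal F_n$ satisfies $f(x)\le Ae^{-b|x|}$ for some $A,b>0$
(see \cite[Lemma 2.2.1]{BGVV}). In particular $f$ attains its maximum, so after
a translation and multiplication by a constant it is \emph{normalized}, meaning
that $f(0)=\|f\|_\infty=1$. For a normalized $f=e^{-v}$ and $s\ge0$ we write
$$
L_s=\{v\le s\}=\{f\ge e^{-s}\}.
$$
These sets are compact and convex, and for some $R>0$
\begin{equation}\label{Growth}
0\in L_s\subseteq R(1+s)B_2^n\qquad(s\ge0).
\end{equation}
The convexity of $v$ gives
\begin{equation}\label{Convexity}
(1-\lambda)L_s+\lambda L_{s'}\subseteq L_{(1-\lambda)s+\lambda s'}
\qquad(s,s'\ge0,\ 0\le\lambda\le1).
\end{equation}

\section{The largest ellipsoid under a log-concave function}\label{SecEllipsoid}

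In this section we prove Theorem~\ref{Existence} by the compactness and midpoint
argument familiar from convex bodies, with the height as one more variable.
Ivanov and Nasz\'odi \cite{IN} follow the same scheme for their functional
ellipsoids.

\begin{proof}[Proof of Theorem~\ref{Existence}]
Let $f=e^{-v}$ be normalized. Let $\mathcal C$ be the set of triples $(s,z,T)$,
with $s\ge0$, $z\in\R^n$ and $T$ symmetric positive semidefinite, such that
$v(z+Tu)\le s$ for all $u\in B_2^n$. It is closed and convex, and we have to
maximize $F=e^{-s}\det T$ on it. Some $L_s$ has interior points, so $F$ takes a
value $\delta>0$. By \eqref{Growth}, on $\mathcal C$ we have
$|z|,\|T\|\le R(1+s)$ and hence $F\le e^{-s}R^n(1+s)^n$. Thus
$\mathcal C\cap\{F\ge\delta\}$ is compact and the maximum is attained.

The midpoint of two maximizers lies in $\mathcal C$, and $\log\det$ is strictly
concave on positive definite matrices. So two maximizers have the same $T$, and
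therefore the same $s$. Both then describe an ellipsoid of largest volume in
$L_s$, which is unique.
\end{proof}

\section{The best level set and maximal integral ratio}\label{SecMain}

In this section we prove Theorem~\ref{Main}. We use two facts about convex sets.
One is the Brunn--Minkowski inequality,
$|K+L|^{1/n}\ge|K|^{1/n}+|L|^{1/n}$ for nonempty compact convex
$K,L\subseteq\R^n$. The other is the following.

\begin{thm}[Ball \cite{B1,B2}, Barthe \cite{Ba}]\label{Ball}
Every convex body $K\subseteq\R^n$ satisfies $\vrat(K)\le\vrat(\Delta_n)$, with
equality exactly for simplices. If $K=-K$, then $\vrat(K)\le\vrat(B_\infty^n)$,
with equality exactly for invertible linear images of $B_\infty^n$.
\end{thm}

The passage from bodies to functions is made by a reverse Markov inequality,
which is the bound from \cite{KM} together with its equality case. Put
$C_n=n!\,e^n/n^n$.

\begin{lemma}\label{Markov}
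For $f\in\mathcal F_n$ the maximum $M(f)=\max_{t>0}t\,|\{f\ge t\}|$ is attained,
and
$$
\int_{\R^n}f\le C_nM(f).
$$
Equality holds if and only if there are $z\in\R^n$ and a convex body $K\ni0$
such that
\begin{equation}\label{Cone}
f(x)=\|f\|_\infty\,e^{-\|x-z\|_K}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $f=e^{-v}$ is normalized. By \eqref{Convexity} and the
Brunn--Minkowski inequality, $r(s)=|L_s|^{1/n}$ is concave on $[0,\infty)$. It
is continuous, also at $0$ because $L_0=\bigcap_{s>0}L_s$, and it grows at most
linearly. Hence $e^{-s}r(s)^n$ attains its maximum $M(f)>0$ at some
$\sigma\ge0$. For $s\ge0$ and $0<\lambda\le1$, concavity and maximality give
$$
r(\sigma)+\lambda\big(r(s)-r(\sigma)\big)\le r\big(\sigma+\lambda(s-\sigma)\big)
\le r(\sigma)\,e^{\lambda(s-\sigma)/n}.
$$
Subtracting $r(\sigma)$, dividing by $\lambda$ and letting $\lambda\to0$, we get
\begin{equation}\label{Tangent}
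r(s)\le\frac{r(\sigma)}n\,(s+n-\sigma).
\end{equation}
The case $s=0$ shows that $\sigma-n\le0$. Therefore
$$
\int_{\R^n}f=\int_0^\infty r(s)^ne^{-s}\,ds
\le\frac{r(\sigma)^n}{n^n}\int_{\sigma-n}^\infty(s+n-\sigma)^ne^{-s}\,ds
=C_n\,e^{-\sigma}r(\sigma)^n=C_nM(f).
$$

If equality holds, then $\sigma=n$ and \eqref{Tangent} is an equality for all
$s$. So the convex bodies $s^{-1}L_s$, $s>0$, all have the same positive volume.
They are also nested: since $0\in L_0$, \eqref{Convexity} gives
$\frac s{s'}L_{s'}\subseteq L_s$ for $0<s<s'$. Hence they are all the same body
$K$, and $v(x)=\inf\{s>0:x\in L_s\}=\|x\|_K$.

Conversely, if $v=\|\cdot\|_K$, then $|L_s|=s^n|K|$, so that $\int f=n!\,|K|$
and $M(f)=(n/e)^n|K|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Choose $t$ such that $L=\{f\ge t\}$ satisfies $t|L|=M(f)$. Then $L$ is a convex
body and $t\chi_{\E(L)}\le f$, so $J(f)\ge M(f)/\vrat(L)^n$. By
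Lemma~\ref{Markov} and Theorem~\ref{Ball},
\begin{equation}\label{Chain}
\Irat(f)^n\le\frac{\int f}{M(f)}\,\vrat(L)^n\le C_n\vrat(\Delta_n)^n.
\end{equation}

If $f$ has the form \eqref{Cone}, all its level sets of positive volume are
homothetic to $K$. Thus $J(f)=M(f)/\vrat(K)^n$ and
\begin{equation}\label{Value}
\Irat(f)^n=C_n\vrat(K)^n.
\end{equation}
A simplex containing the origin is the same thing as an invertible linear image
of $\Delta_n-c$ for some $c\in\Delta_n$. So the positive multiples of the
functions $g_c\circ T$ are exactly the functions \eqref{Cone} with $K$ a
simplex, and by \eqref{Value} they all give equality in \eqref{Chain}.
Conversely, if $\Irat(f)^n=C_n\vrat(\Delta_n)^n$, both factors in \eqref{Chain}
are maximal. Then $f$ has the form \eqref{Cone} and $L$ is a simplex. Since $K$
is homothetic to $L$, it is a simplex too.

If $f$ is even, then $L=-L$, and \eqref{Chain} holds with $B_\infty^n$ in place
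of $\Delta_n$. By \eqref{Value}, the positive multiples of $g\circ T$,
$T\in GL(n)$, give equality. Conversely, equality forces $f$ to have the form
\eqref{Cone} and $L$ to be a linear image of $B_\infty^n$. As $z$ is the only
maximum point of the even function $f$, we have $z=0$. So $K$ is a dilate of
$L$, and $f/\|f\|_\infty=g\circ T$ for some $T\in GL(n)$.
\end{proof}

\section{The reverse affine Sobolev inequality}\label{SecSobolev}

In this section we prove Theorem~\ref{Sobolev}. As in \cite{AGJV}, we bound
$\int|\nabla f|$ when $\E(f)$ is supported on a ball and then apply Jensen's
inequality. Only the derivation of the bound is different.

\begin{proof}[Proof of Theorem~\ref{Sobolev}]
The inequality is unaffected by multiplying $f$ by a constant or composing it
with a volume preserving affine map. So we may assume that $\int f=1$ and
$\E(f)=e^{-s}\chi_{\rho B_2^n}$ for some $s\in\R$ and $\rho>0$. Write
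$f=e^{-v}$ and $h=-\int f\log f$, which is finite by the exponential decay of
$f$. If $v$ is differentiable at $x$ and $|y|\le\rho$, then
$$
v(x)+\langle\nabla v(x),y-x\rangle\le v(y)\le s.
$$
Maximizing over $y$ and multiplying by $f(x)$, we get
$$
\rho|\nabla f|\le sf+f\log f-\langle\nabla f,x\rangle
$$
almost everywhere; outside the support of $f$ all terms vanish. Let $\eta\ge0$
be smooth and compactly supported, with $\eta(0)=1$. Multiply by $\eta(x/k)$,
integrate, and let $k\to\infty$. By integration by parts and dominated
convergence,
$$
-\int\eta(x/k)\langle\nabla f,x\rangle\,dx
=\int f(x)\big(n\eta(x/k)+\langle\nabla\eta(x/k),x/k\rangle\big)\,dx
\longrightarrow n.
$$
Hence $\rho\int|\nabla f|\le n+s-h\le ne^{(s-h)/n}$. Since
$\Irat(f)=e^{s/n}\rho^{-1}|B_2^n|^{-1/n}$, this says that
$$
\int|\nabla f|\le n|B_2^n|^{1/n}e^{-h/n}\Irat(f).
$$
Let $\mu$ be the uniform probability on $S^{n-1}$. Polar coordinates and
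Jensen's inequality give
$$
\left(\frac{|\Pi^*(f)|}{|B_2^n|}\right)^{1/n}
\ge\left(\int_{S^{n-1}}\|\theta\|_{\Pi^*(f)}\,d\mu(\theta)\right)^{-1}
=\frac{n|B_2^n|}{2|B_2^{n-1}|\int|\nabla f|}.
$$
The last two inequalities together prove the theorem.
\end{proof}

\section{Maximal volume ratio of a convex body}\label{SecBall}

This section, which a reader who knows Theorem~\ref{Ball} can omit, derives that
theorem from John's. The reduction to the Brascamp--Lieb inequality is Ball's
\cite{B1,B2}, and the transportation proof of that inequality is Barthe's
\cite{Ba}. The equality case is read off from the determinant estimate, as in
the work of Lutwak, Yang and Zhang \cite{LYZ}.

\begin{lemma}\label{BL}
Let $w_1,\dots,w_m\in S^{d-1}$ and $b_1,\dots,b_m>0$ satisfy
$\sum b_i\,w_i\otimes w_i=I_d$. Let $p$ be either the density $\frac12$ on
$U=(-1,1)$ or the density $e^{-t}$ on $U=(0,\infty)$, and let
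$\Omega=\{y\in\R^d:\langle y,w_i\rangle\in U\text{ for all }i\}$. Then
$$
\int_\Omega\prod_ip(\langle y,w_i\rangle)^{b_i}\,dy\le1.
$$
If equality holds, any two of the $w_i$ are parallel or orthogonal.
\end{lemma}

\begin{proof}
Let $\tau:U\to\R$ be the increasing diffeomorphism with
$p=\tau'e^{-\pi\tau^2}$. For $y\in\Omega$ write
$\tau_i=\tau(\langle y,w_i\rangle)$, $\tau_i'=\tau'(\langle y,w_i\rangle)$ and
$\Theta(y)=\sum b_i\tau_iw_i$. The derivative
$D\Theta=\sum b_i\tau_i'\,w_i\otimes w_i$ is positive definite on the open
convex set $\Omega$, so $\Theta$ is injective. By the Cauchy--Schwarz inequality,
$$
|\Theta|^2=\sum b_i\tau_i\langle w_i,\Theta\rangle
\le\Big(\sum b_i\tau_i^2\Big)^{1/2}|\Theta|,
$$
so $|\Theta|^2\le\sum b_i\tau_i^2$. Let $(e_k)$ be an orthonormal basis of
eigenvectors of $D\Theta(y)$, with eigenvalues $\lambda_k$. For each $k$ the
numbers $b_i\langle w_i,e_k\rangle^2$ add up to $1$, so the arithmetic-geometric
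mean inequality gives
\begin{equation}\label{AMGM}
\lambda_k=\sum_ib_i\langle w_i,e_k\rangle^2\,\tau_i'
\ge\prod_i(\tau_i')^{b_i\langle w_i,e_k\rangle^2}.
\end{equation}
Multiplying over $k$, we get $\det D\Theta\ge\prod(\tau_i')^{b_i}$. Thus
$$
\int_\Omega\prod_ip(\langle y,w_i\rangle)^{b_i}\,dy
\le\int_\Omega e^{-\pi|\Theta|^2}\det D\Theta\,dy
\le\int_{\R^d}e^{-\pi|x|^2}\,dx=1.
$$

Suppose that equality holds. Then $\Omega\ne\emptyset$ and, by continuity,
$\det D\Theta=\prod(\tau_i')^{b_i}$ throughout $\Omega$. So \eqref{AMGM} is
always an equality, which means that $\tau_i'=\lambda_k$ whenever
$\langle w_i,e_k\rangle\ne0$. If $\langle w_i,w_j\rangle\ne0$, then at each
point some $e_k$ is orthogonal to neither vector, and so $\tau_i'=\tau_j'$ on
$\Omega$. If in addition $w_i$ and $w_j$ were not parallel, we could vary
$\langle y,w_i\rangle$ while fixing $\langle y,w_j\rangle$, and $\tau'$ would be
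constant on an interval. There $(\log p)''=-2\pi(\tau')^2<0$, which is
impossible since $\log p$ is affine.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Ball}]
After an affine map, which is linear if $K=-K$, we have $\E(K)=B_2^n$. John's
theorem \cite{J} then provides distinct $u_1,\dots,u_m\in S^{n-1}\cap\partial K$
and $c_1,\dots,c_m>0$ with
$$
\sum c_iu_i=0,\qquad\sum c_i\,u_i\otimes u_i=I_n.
$$
Taking traces, $\sum c_i=n$. Moreover
$K\subseteq P=\{x:\langle x,u_i\rangle\le1\text{ for all }i\}$. By symmetry, the
John ellipsoid of a cube or a regular simplex is its inscribed ball. So we must
compare $|K|$ with the volumes of these bodies when their inradius is $1$,
namely $2^n$ and $V_n=n^{n/2}(n+1)^{(n+1)/2}/n!$.

If $K=-K$, apply Lemma~\ref{BL} with $w_i=u_i$, $b_i=c_i$ and the uniform
density. Since $\Omega$ contains the interior of $K$, we get
$|K|\le|\Omega|\le2^n$. If $|K|=2^n$, the $u_i$ span $\R^n$ and are pairwise
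parallel or orthogonal. Then $\overline\Omega$ is a cube which contains $K$ and
has the same volume, so it equals $K$.

In general, apply Lemma~\ref{BL} in $\R^{n+1}$ with the exponential density and
$$
w_i=\frac{(-\sqrt n\,u_i,\,1)}{\sqrt{n+1}},\qquad b_i=\frac{n+1}n\,c_i.
$$
Here $\sum b_i\,w_i\otimes w_i=I_{n+1}$ and $\sum b_iw_i=(0,\sqrt{n+1})$. The
section of $\Omega$ at height $t>0$ is the interior of $(t/\sqrt n)P$, so
$$
1\ge|P|\int_0^\infty\Big(\frac t{\sqrt n}\Big)^ne^{-t\sqrt{n+1}}\,dt
=\frac{|P|}{V_n}\ge\frac{|K|}{V_n}.
$$
If $|K|=V_n$, then $K=P$ and there is equality in Lemma~\ref{BL}. The $w_i$ are
distinct and have the same positive last coordinate, so no two are parallel.
Hence they form an orthonormal basis of $\R^{n+1}$. This means that $m=n+1$ and
$\langle u_i,u_j\rangle=-1/n$ for $i\ne j$, so $K$ is a regular simplex.

Finally, affine invariance of the volume ratio shows that all simplices, and in
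the symmetric case all invertible linear images of the cube, give equality.
\end{proof}

\end{document}
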